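\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\NP}{{\sf NP}}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\NTIME}{{\sf NTIME}}
\newcommand{\TSR}{{\sc Tree $+\;k$ Edges Square Root}}
\newcommand{\TSRL}{{\sc Tree $+\;k$ Edges Square Root with Labels}}

\begin{document}
\title{A Nearly Optimal Algorithm for Finding Sparse~Square~Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a connected graph with $n$ vertices and $m$ edges, we find a square root with at most $n-1+k$ edges, or report that none exists, in time $2^{O(k\log k)}+O(n+m)$. The previous bound was $2^{O(k^4)}+O(n^4m)$. Our algorithm also handles required and blocked edges, a variant whose fixed-parameter tractability had been left open. Under the Weak Exponential Time Hypothesis, the exponent is optimal up to a factor $k^{o(1)}$. We do not know whether its logarithmic factor can be removed, but we show that removing it would yield a deterministic simulation of nondeterministic linear time in time $2^{O(n/\log n)}$.
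\end{abstract}

\section{Introduction}\label{s-intro}

A graph $H$ is a {\it square root} of a graph $G$, and $G=H^2$ is its {\it square}, if both graphs have the same vertices and the edges of $G$ are precisely the pairs at distance 1 or 2 in $H$. Mukhopadhyay~\cite{Muk} characterized squares in 1967, and Motwani and Sudan~\cite{MS} proved in 1994 that recognizing them is \NP-complete.

Much of the later work asks for a root in a prescribed class. Squares of trees were characterized by Ross and Harary~\cite{RH}, and Lin and Skiena~\cite{LS} recognized them in linear time. Polynomial time algorithms are known for bipartite roots~\cite{Lau}, for roots of girth at least~6~\cite{FLLT}, and for roots that are outerplanar or have pathwidth at most~2~\cite{GHKLP}. Sparsity alone does not suffice: Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM} showed that finding a 6-apex root is \NP-hard.

The parameterized study of square roots was started by Cochefert, Couturier, Golovach, Kratsch and Paulusma~\cite{CCGKP}. They considered \TSR, which asks whether a connected graph with $n$ vertices and $m$ edges has a square root with at most $n-1+k$ edges, and solved it in time $2^{O(k^4)}+O(n^4m)$. Their algorithm reduces the input to an instance with $O(k^2)$ vertices of a {\it labeled} problem, in which some edges are required and others are blocked. (A sharper count of their final search gives the exponent $O(k^2\log k)$.) Their rules need an unlabeled input, and they left open whether the labeled problem is \FPT. Subsequently, Golovach, Kratsch, Paulusma and Stewart~\cite{GKPS} obtained a linear kernel for inputs that are $k$ vertex deletions away from being planar. Golovach, Lima and Papadopoulos~\cite{GLP} gave a double-exponential algorithm for roots that are $k$ vertex deletions away from having maximum degree at most~1. We know of no later improvement for \TSR.

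\subsection{Our Results}\label{s-our}

In Section~\ref{s-alg} we improve both terms of the running time of~\cite{CCGKP}, and we do so for the labeled problem.

\begin{theorem}\label{t-alg}
\TSRL, and hence \TSR, can be solved in time $2^{O(k\log k)}+O(n+m)$. A solution, if there is one, is found within the same time.
\end{theorem}

Thus the linear time bound of Lin and Skiena extends from $k=0$ to all $k\leq \varepsilon\log n/\log\log n$, for some constant $\varepsilon>0$.

We build on two earlier ideas. One is the trimming of pendant vertices and the grouping of twins~\cite{CCGKP,LS}. The other, due to Golovach et al.~\cite{GKPS}, is that a non-pendant edge of a root can be recognized in the square if it lies on no cycle of length at most~6; their procedure takes time $O(n^2m^2)$. We show that all neighborhoods of the root outside $O(k)$ twin classes can be determined in time $O(m+k^4)$, and that twins of a pendant vertex can be treated as a single object. This leaves only $O(k)$ choices to make.

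In Section~\ref{s-lower} we show that there is little room for further improvement, even without labels. Here $\NTIME(L)$ is the class of languages accepted by nondeterministic multitape Turing machines in time linear in the input length~$L$.

\begin{theorem}\label{t-lower}
Suppose that \TSR\ can be solved in time $2^{f(k)}n^{O(1)}$, where $f$ is nondecreasing. Then
\begin{itemize}
\item[i)] {\sc 3-Sat} can be solved in time $2^{f(O(L))}L^{O(1)}$ on formulas with $L$ variables and clauses in total;
\item[ii)] every language in $\NTIME(L)$ can be decided deterministically in time $2^{f(O(L/\log L))+O(L/\log L)}$.
\end{itemize}
\end{theorem}

Under the Exponential Time Hypothesis, statement~i) would exclude $f(k)=o(k)$. However, refutations of that hypothesis were announced in October 2026 (see~\cite{MIT,KPSXZ}). We therefore use the {\it Weak Exponential Time Hypothesis}, which says that {\sc 3-Sat} has no $2^{O(L^{1-\varepsilon})}$ time algorithm for any $\varepsilon>0$ (see~\cite{MIT} and the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}). It excludes $f(k)=O(k^{1-\varepsilon})$. So under this hypothesis the infimum of all $\gamma$ for which the problem can be solved in time $2^{O(k^\gamma)}n^{O(1)}$ is exactly~1.

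Statement~ii) concerns the logarithmic factor. Subexponential simulations of nondeterministic time have recently been announced~\cite{BD,SS}. The best explicit bound we know for $\NTIME(L)$ is $2^{O(L/\sqrt{\log L})}$, which follows from the space bound in~\cite{BD}. Any algorithm with $f(k)=o(k\sqrt{\log k})$ would improve on it, and $f(k)=O(k)$ would give $2^{O(L/\log L)}$. None of our proofs depends on these recent preprints.

Section~\ref{s-open} lists what remains open.

\subsection{Preliminaries}\label{s-pre}

Graphs are finite, simple and undirected. For a graph $G$ we write $V_G$ and $E_G$ for its vertex and edge sets, $N_G(v)$ and $N_G[v]$ for open and closed neighborhoods, $d_G(v)$ for degrees, and $\Delta(G)$ for the maximum degree. For $S\subseteq V_G$, the set $N_G(S)$ consists of the vertices outside $S$ with a neighbor in $S$. For an edge set $R$, let $N_R(v)=\{w\mid vw\in R\}$. We put $[d]=\{1,\ldots,d\}$.

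A vertex of degree 1 is {\it pendant}. Two vertices are {\it twins} if they have the same closed neighborhood. The {\it twin classes} are the classes of this equivalence relation, and each of them is a clique. A cycle is {\it short} if its length is at most~6, and an edge is {\it short} if it lies on a short cycle. We use two facts about a square root $H$ of $G$ without comment. Every set $N_H[v]$ is a clique of $G$. If $x$ is pendant in $H$ with neighbor $v$, then $N_G[x]=N_H[v]$.

Algorithms run on a random access machine and receive adjacency lists. These lists can be sorted in linear time by bucket sort, and the twin classes can be found in linear time by partition refinement~\cite{HPV99}.

\section{An Algorithm for the Labeled Problem}\label{s-alg}

In this section we prove Theorem~\ref{t-alg}. The problem is the following; the unlabeled problem is the case $R=B=\emptyset$.

\medskip
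\noindent
\TSRL\\
\begin{tabular}{@{}lp{0.78\textwidth}}
{\it Input:}& a connected graph $G$, an integer $k\geq 0$, and disjoint sets $R,B\subseteq E_G$\\
{\it Parameter:}& $k$\\
{\it Question:}& is there a square root $H$ of $G$ with $|E_H|\leq n-1+k$, $R\subseteq E_H$ and $B\cap E_H=\emptyset$?
\end{tabular}

\medskip
\noindent
Such a graph $H$ is a {\it solution}. It is {\it minimal} if no proper spanning subgraph of it is a solution. Solutions are connected, and we may assume that $n\geq 3$, so their pendant vertices are pairwise nonadjacent.

Section~\ref{s-struct} collects structural results. In Section~\ref{s-settle} we use them to determine most of a minimal solution, and in Section~\ref{s-solve} we search for the rest.

\subsection{Structural Results}\label{s-struct}

\begin{lemma}\label{l-sparse}
Let $H$ be a solution.
\begin{itemize}
\item[i)] Every subgraph $J$ of $H$ has at most $|V_J|+k$ edges.
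\item[ii)] At most $6k$ edges and at most $6k$ vertices lie on short cycles of $H$.
\item[iii)] $\sum_v d_H(v)^2=O(m+k^2)$ and $k\Delta(G)=O(m+k^4)$.
\end{itemize}
\end{lemma}

\begin{proof}
The cycle space of $H$ has dimension at most $k$, which gives~i). For~ii), choose short cycles one at a time, each containing an edge that is on none of the earlier ones, for as long as possible. These cycles are linearly independent, so there are at most $k$ of them, and they contain all short edges.

For~iii), let $T$ be a spanning tree of $H$. Different paths of length 2 in $T$ give different edges of $G$. Hence $\sum_v\binom{d_T(v)}{2}\leq m$, and so $\sum_v d_T(v)^2\leq 4m$. Since $\sum_v(d_H(v)-d_T(v))\leq 2k$, we get $\mu:=\sum_v d_H(v)^2\leq 8m+8k^2$. By the Cauchy--Schwarz inequality,
\[
d_G(v)\leq\sum_{w\in N_H(v)}d_H(w)\leq\sqrt{d_H(v)\,\mu}\leq\mu^{3/4}.
\]
Finally, $k\mu^{3/4}\leq k^4+\mu$.
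\end{proof}

The next lemma will apply to all twins of a pendant vertex at once.

\begin{lemma}\label{l-min}
Let $H$ be a minimal solution, and let $u\neq v$ satisfy $N_G[v]=N_H[u]$. Then $N_H(v)=\{u\}\cup N_R(v)$.
\end{lemma}

\begin{proof}
Clearly $\{u\}\cup N_R(v)\subseteq N_H(v)$. Suppose that $vy\in E_H\setminus R$ with $y\neq u$. A path of length at most 2 that uses $vy$ has both ends in $N_H[v]\cup N_H[y]\subseteq N_G[v]=N_H[u]$. These ends stay within distance 2 when $vy$ is deleted, because no edge at $u$ is lost. So $H-vy$ is a solution, a contradiction.
\end{proof}

The following three lemmas determine neighborhoods in a root. Lemma~\ref{l-trim} is essentially part of~\cite[Lemma~2]{CCGKP}. Lemmas~\ref{l-cut} and~\ref{l-prop} are variants of the edge recognition of~\cite{GKPS} with conditions that are cheaper to test.

\begin{lemma}\label{l-trim}
Let $H$ be a square root of a connected graph $G$. Let $S\neq\emptyset$ and $u,v\notin S$ be such that $N_G[x]=S\cup\{u,v\}$ for all $x\in S$ and $d_G(u)<d_G(v)$. Then $N_H(u)=S\cup\{v\}$ and $N_H(v)\cap S=\emptyset$.
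\end{lemma}

\begin{proof}
Let $K=S\cup\{u,v\}$. As $d_G(v)>d_G(u)\geq|K|-1$, we have $K\neq V_G$. So some $y\in\{u,v\}$ has a neighbor outside $K$ in $H$, and then $N_H(y)\cap S=\emptyset$. Let $y'$ be the other vertex of $\{u,v\}$. Each $x\in S$ has a common neighbor with $y$ in $H$, and this can only be $y'$. Hence $K\subseteq N_H[y']\subseteq N_G[x]=K$. It follows that $N_G[y']=K\cup N_H[y]\subseteq N_G[y]$, so $y'=u$ and $y=v$.
\end{proof}

\begin{lemma}\label{l-cut}
Let $H$ be a square root of $G$, and let $uv\in E_G$. Suppose that $G'=G[N_G(u)\setminus\{v\}]$ is disconnected, and let $C$ be the vertex set of a component of $G'$ containing a vertex $z\notin N_G(v)$. Then $N_H[v]=N_G[u]\setminus C$.
\end{lemma}

\begin{proof}
A path of length at most 2 from $u$ to $z$ in $H$ avoids $v$, so its second vertex is in $C$. Hence the clique $N_H(u)\setminus\{v\}$ of $G'$ is contained in $C$. Let $Y=V_{G'}\setminus C\neq\emptyset$. A vertex of $Y$ can be reached from $u$ in at most two steps only through $v$. So $uv\in E_H$ and $Y\subseteq N_H(v)$. Now $N_H(v)\setminus\{u\}$ is a clique of $G'$ that contains $Y$, and therefore it equals $Y$.
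\end{proof}

\begin{lemma}\label{l-prop}
Let $H$ be a square root of $G$, let $X=N_H(u)$ and let $D\subseteq X$. For $w\in X$ put
\[
M_w=\begin{cases}N_H(w)\setminus N_H[u]&\text{if }w\in D,\\ (N_G(w)\cap N_G(u))\setminus X&\text{if }w\notin D.\end{cases}
\]
Call $v\in X\setminus D$ {\em exposed} if $M_v$ is nonempty and disjoint from $M_w$ for all $w\in X\setminus\{v\}$.
\begin{itemize}
\item[i)] If $v$ is exposed, then $N_H(v)=M_v\cup\{u\}\cup\{w\in D\mid v\in N_H(w)\}$.
\item[ii)] If $v\in X\setminus D$ is not pendant in $H$ and $uv$ is not short, then $v$ is exposed.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $N_H(w)\setminus N_H[u]\subseteq M_w$ for every $w\in X$, and that every vertex of $M_w$ is at distance exactly 2 from $u$ in $H$.

Let $v$ be exposed. Each $z\in M_v$ is adjacent in $H$ to some $w\in X$. Then $z\in M_w$, so $w=v$. Hence $M_v=N_H(v)\setminus N_H[u]$. If $v$ had a neighbor $w\in X\setminus D$ in $H$, then $M_v\subseteq M_w$, which is impossible. This proves~i).

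In~ii), $v$ has a neighbor other than $u$. It is not in $X$, so $M_v\neq\emptyset$. Suppose that $z\in M_v\cap M_w$ with $w\neq v$. Then $H$ has paths of length at most 2 from $z$ to $v$ and to $w$, and they avoid $u$ since $z\notin N_H[u]$. So $H-u$ has a path of length at most 4 from $v$ to $w$, and $uv$ is short, a contradiction.
\end{proof}

\subsection{Settling the Neighborhoods}\label{s-settle}

We never modify $G$. Instead we {\it settle} a vertex $v$ by storing a set $\Lambda(v)$ that equals $N_H(v)$ for every minimal solution $H$. A vertex is settled at most once, and later attempts are ignored. The first two rules below provide starting points, and the third spreads from them. We apply them in this order.

\medskip
\noindent
{\bf Trimming Rule.} For each twin class $S$ of $G$ with $N_G(S)=\{u,v\}$ and $d_G(u)<d_G(v)$, settle $u$ with $\Lambda(u)=S\cup\{v\}$.

\medskip
\noindent
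{\bf Path Rule.} Consider each pair of adjacent vertices $u,v$ of $G$ such that neither has a twin other than itself and $N_G[u]$ meets at most eight twin classes. If there is a set $C$ as in Lemma~\ref{l-cut}, settle $v$ with $\Lambda(v)=N_G[u]\setminus(C\cup\{v\})$.

\medskip
\noindent
{\bf Propagation Rule.} While some settled vertex $u$ has not been processed, process it as follows.
\begin{enumerate}
\item Let $X=\Lambda(u)$, and let $D$ be the set of settled vertices in $X$. Compute the sets $M_w$ of Lemma~\ref{l-prop}, using $\Lambda$ in place of $N_H$.
\item Settle each $v\in X\setminus D$ that has $d_G(v)=|X|$ with $\Lambda(v)=\{u\}\cup N_R(v)$.
\item Settle each remaining exposed vertex with the set given by Lemma~\ref{l-prop}~i).
\end{enumerate}

Let $U$ be the set of vertices that are unsettled at the end.

\begin{lemma}\label{l-rules}
Let $H$ be a minimal solution.
\begin{itemize}
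\item[i)] $\Lambda(v)=N_H(v)$ for every settled vertex $v$.
\item[ii)] Every edge of $H$ with exactly one end in $U$ is short.
\item[iii)] The three rules take time $O(m+k^4)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement~i) follows by induction from Lemmas~\ref{l-min}--\ref{l-prop}. For step~2, note that $N_H[u]\subseteq N_G[v]$, so $d_G(v)=|X|$ forces equality.

Suppose that $u$ is being processed, $v\in X\setminus D$, and $uv$ is not short. If $v$ is pendant, then it is settled in step~2. Otherwise it is exposed by Lemma~\ref{l-prop}~ii). In both cases $v$ is settled during the processing of $u$. This proves~ii).

The Trimming Rule takes linear time. For the Path Rule, form the graph $Q$ induced by one vertex from each twin class of $G$. An eligible vertex $u$ has degree at most 7 in $Q$. Its eligible neighbors $v$ and their sets $C$ can be read off from the subgraph of $Q$ induced by $N_Q(u)$. To find all these subgraphs we need $O(n)$ adjacency queries, which we answer together by bucket sort in time $O(n+m)$. Writing down the at most seven sets obtained from $u$ takes time $O(d_G(u))$.

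To process $u$, we mark $N_G(u)$ and $X$, scan $\Lambda(w)$ for $w\in D$ and $N_G(v)$ for $v\in X\setminus D$, and count for each vertex how many sets $M_w$ contain it. This takes time
\[
O\Big(d_G(u)+\sum_{w\in D}d_H(w)+\sum_{v\in X\setminus D}d_G(v)\Big).
\]
Over all $u$, the first two terms add up to at most $2m+\sum_w d_H(w)^2$. By the proof of~ii), a vertex $v$ occurs in the last sum at most once for each short edge at $v$, and at most once more. So the last terms add up to at most $2m+12k\Delta(G)$. Now~iii) follows from Lemma~\ref{l-sparse}.
\end{proof}

From now on let $t=74k+22$.

\begin{lemma}\label{l-count}
In a minimal solution $H$, at most $t$ vertices of $U$ are non-pendant.
\end{lemma}

\begin{proof}
Let $H^*$ be obtained from $H$ by deleting its pendant vertices. This graph is connected. Put $U^*=U\cap V_{H^*}$.

\medskip
\noindent
{\bf Claim 1.} {\it At most two vertices of $U^*$ have degree at most $1$ in $H^*$.}

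\smallskip
\noindent
We may assume that $H^*$ has at least two vertices. Let $u\in U^*$ have a unique neighbor $v$ in $H^*$, and let $S\neq\emptyset$ be the set of pendant neighbors of $u$ in $H$. Then $N_G[x]=S\cup\{u,v\}$ for all $x\in S$. As $v$ is not pendant, it has a neighbor outside $S\cup\{u,v\}$ in $H$, and this vertex is adjacent to both $u$ and $v$ in $G$. Hence $S$ is a twin class.

We have $N_G[u]=N_H[u]\cup N_H[v]\subseteq N_G[v]$. Equality holds, since the Trimming Rule did not settle $u$. So no edge of $H$ leaves $N_H[u]\cup N_H[v]$, and this set is $V_G$. Thus every pendant vertex of $H$ is adjacent to $u$ or $v$. Every vertex of degree 1 in $H^*$ has a pendant neighbor, so Claim~1 follows.

\medskip
\noindent
{\bf Claim 2.} {\it Let $a,u,v$ be a path in $H^*$ whose three vertices have degree $2$ in $H^*$ and lie on no short cycle. Then $v$ is settled.}

\smallskip
\noindent
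Let $a'$ and $v'$ be the neighbors of $a$ and $v$ in $H^*$ other than $u$. The set $N_G[u]$ consists of $a',a,u,v,v'$ and the pendant neighbors of $a$, $u$ and $v$. So it meets at most eight twin classes. Put $Y=N_H(v)\setminus\{u\}$ and $Y'=N_G(u)\setminus(Y\cup\{v\})$. Then $v'\in Y$. Since $u$ is on no short cycle, we have $a,a'\in Y'$ and $a'v\notin E_G$.

Suppose that $yz\in E_G$ with $y\in Y$ and $z\in Y'$. Then $H-uv$ has paths of length at most 2 from $y$ to $z$ and from $z$ to $u$. With the edge $vy$ they form a walk of length at most 5 from $v$ to $u$, so $uv$ is short, a contradiction. Hence $G$ has no edge between $Y$ and $Y'$.

A twin of $u$ or $v$ outside $\{u,v\}$ would lie in $Y\cup Y'$ and have both $v'$ and $a$ in its closed neighborhood, which is therefore impossible. Also, $a'$ shows that $u$ and $v$ are not twins. So the Path Rule applies to $u$, $v$ and the component containing $a'$. This proves Claim~2.

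\medskip
Let $J=H[U^*]$. Let $X_1$ be the set of vertices of $U^*$ that lie on a short cycle or have degree at most 1 in $H^*$. By Lemma~\ref{l-sparse}~ii) and Claim~1, $|X_1|\leq 6k+2$. By Lemma~\ref{l-rules}~ii), every vertex of $U^*\setminus X_1$ has the same neighbors in $J$ as in $H^*$, and so has degree at least 2 in $J$. Let $X_3$ be the set of vertices of degree at least 3 in $J$. Lemma~\ref{l-sparse}~i) gives $\sum_{x\in U^*}(d_J(x)-2)\leq 2k$, and hence
\[
\sum_{x\in X_3}(d_J(x)-2)\leq 2k+2|X_1|\leq 14k+4.
\]
By Claim~2, every vertex of $U^*\setminus(X_1\cup X_3)$ is adjacent in $J$ to a vertex of $X_1\cup X_3$. As $1+d\leq 4(d-2)$ for $d\geq 3$, we conclude that
\[
|U^*|\leq\sum_{x\in X_1\cup X_3}(1+d_J(x))\leq 4(14k+4)+3(6k+2)=t.\qedhere
\]
\end{proof}

\subsection{Solving the Remaining Instance and Running Time}\label{s-solve}

We first dispose of solutions with a vertex adjacent to all others. Such a solution exists if and only if $G$ is complete and some vertex is incident with no edge of $B$ and with all but at most $k$ edges of $R$. This can be tested in linear time, so we assume that there is no such solution.

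Let $F$ be the graph on $V_G$ whose edges are the pairs $vw$ with $v$ settled and $w\in\Lambda(v)$. It has no edge inside $U$. Put $W=N_F(U)$ and $Z=U\cup W$. Let $S_1,\ldots,S_p$ be the nonempty intersections of $U$ with the twin classes of $G$.

A {\it candidate} is specified by three choices:
\begin{itemize}
\item a set $I\subseteq[p]$ such that $U_0=\bigcup_{i\notin I}S_i$ has at most $t$ vertices;
\item a map $\sigma\colon I\to U_0$;
\item a set $E_0$ of at most $t+k$ pairs of vertices of $U_0$.
\end{itemize}
It is the graph on $V_G$ with edge set
\[
E_F\cup R\cup E_0\cup\{x\sigma(i)\mid i\in I,\ x\in S_i\}.
\]

\begin{lemma}\label{l-shape}
If $H$ is a minimal solution, then $p\leq 2t$, $|W|\leq 6k$, and $H$ is a candidate.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-rules}, the edges of $F$ are exactly the edges of $H$ with a settled end, and each vertex of $W$ lies on a short cycle. So $|W|\leq 6k$.

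Let $I$ consist of those $i$ for which $S_i$ contains a pendant vertex $x_i$ of $H$, and let $\sigma(i)$ be the neighbor of $x_i$. Then $|U_0|\leq t$ by Lemma~\ref{l-count}. The vertex $\sigma(i)$ is not pendant, and it is in $U$ by Lemma~\ref{l-rules}~ii). Moreover,
\begin{equation}\label{e-twin}
N_G[x]=N_H[\sigma(i)]\qquad\text{for all }i\in I\text{ and }x\in S_i.
\end{equation}
Hence $\sigma$ is injective, so $|I|\leq t$ and $p\leq 2t$.

Suppose that $\sigma(i)\in S_j$ with $j\in I$. Then $x_i\in N_G[\sigma(i)]=N_H[\sigma(j)]$, which forces $\sigma(j)=\sigma(i)$. Thus $N_G[\sigma(i)]=N_H[\sigma(i)]$. As $H$ is connected, $\sigma(i)$ is then adjacent to all other vertices, which we have excluded. So $\sigma$ maps into $U_0$.

By~(\ref{e-twin}) and Lemma~\ref{l-min}, $N_H(x)=\{\sigma(i)\}\cup N_R(x)$ for all $i\in I$ and $x\in S_i$. It remains to take $E_0=E_{H[U_0]}$, which has size at most $t+k$ by Lemma~\ref{l-sparse}~i).
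\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-alg}]
We analyze the algorithm on instances that have a solution. It returns a no-answer as soon as it exceeds a time bound or a size bound established for such instances. This is safe, because it returns a yes-answer only for a graph that it has verified to be a solution.

Apply the rules of Section~\ref{s-settle}. Call a pair of vertices {\it open} if one of them is in $U$ and the other is in $Z$. Let $H$ be any graph obtained from $F$ by adding edges inside $U$. A path of length at most 2 that uses an added edge joins an open pair. So $H^2$ and $F^2$ agree on all pairs that are not open. Also, all neighbors in $H$ of a vertex of $U$ lie in $Z$, so $H^2$ and $(H[Z])^2$ agree on all open pairs.

We check once that $F^2$ and $G$ agree on all pairs that are not open, that $E_F\cap B=\emptyset$, and that each edge of $R$ with a settled end is in $F$. If a check fails, there is no solution. The checks take time $O(m+\sum_v d_F(v)^2)=O(m+k^2)$. We also store $F[Z]$ and the edges of $R$ inside $U$; by Lemma~\ref{l-sparse}~i) these are $O(|Z|+k)$ edges.

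After this, a candidate $H$ is a solution if and only if
\begin{itemize}
\item[a)] it has at most $n-1+k$ edges, and none of its edges inside $U$ is in $B$;
\item[b)] $(H[Z])^2$ and $G$ agree on all open pairs.
\end{itemize}
By Lemma~\ref{l-shape} there are $2^{O(t\log t)}$ candidates, and we test them all. Each $S_i$ is a clique of $G$, so $|Z|=O(t\sqrt m)$. Using sorting and binary search, we build $H[Z]$ and test~a) in time $O(t\sqrt m\log n)$.

We discard $H$ if more than $t$ vertices of $U$ are non-pendant; by Lemma~\ref{l-count} no minimal solution is lost. For $i\in I$, the pendant vertices of $H$ in $S_i$ all have the neighbor $\sigma(i)$. They are therefore twins both in $G$ and in $H^2$, and deleting all but one of them does not affect~b). After these deletions $O(t)$ vertices of $Z$ remain, and we test~b) in time $O(t^3\log n)$.

The search thus takes time $2^{O(t\log t)}\sqrt m\log n$. By the inequality $xy\leq x^4+y^{4/3}$, this is $2^{O(t\log t)}+O(m)$. Together with Lemma~\ref{l-rules}~iii), we obtain the bound $2^{O(k\log k)}+O(n+m)$.
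\end{proof}

\section{Lower Bounds}\label{s-lower}

We reduce from binary constraint satisfaction. An instance consists of variables, a finite domain $D$, and constraints $(x,y,\rho)$, where $x$ and $y$ are variables, possibly equal, and $\rho\subseteq D^2$. It is {\it satisfiable} if some assignment $\phi$ of values to the variables has $(\phi(x),\phi(y))\in\rho$ for every constraint. We call it an {\it $(r,q)$-instance} if it has at most $r$ constraints, $|D|\leq q$, and at most $q$ different relations $\rho$ occur.

\begin{proposition}\label{p-red}
From an $(r,q)$-instance one can compute, in time polynomial in $r+q$, a connected graph $G$ and an integer $k=O(r+q^{32})$ with the following properties. If the instance is satisfiable, then $G$ has a square root with at most $k$ edges. Otherwise $G$ has no square root.
\end{proposition}

The point is that a constraint costs $O(1)$ edges even when the domain has size $r^{1/32}$. In other words, an edge of the root can carry $\Omega(\log k)$ bits. For this, the vertices that represent values must be shared by many variables. In Section~\ref{s-route} we bring the instance into a form that allows such sharing, and in Section~\ref{s-graph} we construct $G$.

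\subsection{Routing the Constraints}\label{s-route}

A {\it $j$-line} in $[d]^c$ is a set of $d$ points that agree in all coordinates except the $j$th. The following lemma is the classical rearrangeability of Clos--Bene\v{s} networks~\cite{Benes}.

\begin{lemma}\label{l-benes}
Every permutation $\pi$ of $[d]^c$ can be written, in polynomial time, as a product $\pi_{2c-1}\circ\cdots\circ\pi_1$ of permutations such that $\pi_i$ and $\pi_{2c-i}$ change only coordinate $i$, for each $i\in[c]$.
\end{lemma}

\begin{proof}
The case $c=1$ is trivial. Otherwise form a bipartite multigraph on two copies of the set of 1-lines, with an edge $e_p$ from the line of $p$ to the line of $\pi(p)$ for each point $p$. It is $d$-regular, so by K\H{o}nig's theorem it has a proper edge coloring $\chi$ with colors in $[d]$. Let $\pi_1$ replace the first coordinate of $p$ by $\chi(e_p)$, and let $\pi_{2c-1}^{-1}$ replace the first coordinate of $\pi(p)$ by $\chi(e_p)$. Both maps are permutations, and $\pi_{2c-1}^{-1}\circ\pi\circ\pi_1^{-1}$ preserves the first coordinate. Apply induction for each value of that coordinate.
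\end{proof}

Fix an $(r,q)$-instance. Let $c=32$, and let $d$ be the least even integer with $d\geq q$ and $d^c\geq 2r$. Then $d^c=O(r+q^{32})$. Give each constraint two points of $[d]^c$ on a common 1-line, one for each of its arguments, using no point twice. Let $\pi$ be a permutation that fixes the unused points and has, for each variable, one cycle consisting of the points of its occurrences.

Put $\ell=2c$ and $(j_1,\ldots,j_\ell)=(1,2,\ldots,c,\ldots,2,1,2)$, and read indices modulo $\ell$. Note that $j_i\neq j_{i+1}$ for all $i$. By Lemma~\ref{l-benes}, $\pi=\pi_\ell\circ\cdots\circ\pi_1$, where $\pi_i$ changes only coordinate $j_i$ and $\pi_\ell$ is the identity.

We define a graph $\Gamma$, whose vertices we call {\it switches} and whose edges we call {\it links}. Stage $i$ has one switch for each $j_i$-line. For each $i$ and each point $p$, the link $(i,p)$ joins the switches of stages $i$ and $i+1$ whose lines contain $p$. The graph $\Gamma$ is simple and bipartite; its sides $\Sigma_0$ and $\Sigma_1$ consist of the even and the odd stages.

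We replace the given instance by one whose variables are the links. Its constraints are
\begin{itemize}
\item $((i-1,p),(i,\pi_i(p)),=)$ for every $i$ and $p$;
\item $((0,p),(0,p'),\rho)$ for every original constraint with points $p,p'$ and relation~$\rho$.
\end{itemize}
The equalities force $(0,p)$ and $(0,\pi(p))$ to have the same value. Conversely, any assignment to the links $(0,p)$ with this property extends to one that satisfies all equalities. So the two instances are equivalent. Every new constraint involves two different links with a common end, and every link is the first argument of at most two constraints.

The {\it color} of the link $(i,p)$ is the triple $(i,p_{j_i},p_{j_{i+1}})$. A color {\it occurs} at a switch if some link at that switch has it.

\begin{lemma}\label{l-color}
The coloring has the following properties.
\begin{itemize}
\item[i)] Links with a common end have different colors, and the only color that occurs at both ends of a link is the color of that link.
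\item[ii)] There is a family $\mathcal C$ of $O(d)$ independent sets of $\Gamma$, including $\Sigma_0$ and $\Sigma_1$, such that any two nonadjacent switches at which a common color occurs lie together in a member of $\mathcal C$.
\end{itemize}
\end{lemma}

\begin{proof}
The links at a switch of stage $i$ are $(i-1,p)$ and $(i,p)$, where $p$ runs through a $j_i$-line. Their colors differ in the first entry or in the entry $p_{j_i}$. A color that occurs at both ends of $(i,p)$ has first entry $i$. The end in stage $i$ forces its third entry to be $p_{j_{i+1}}$, and the other end forces its second entry to be $p_{j_i}$. This proves~i).

For~ii), take $\Sigma_0$, $\Sigma_1$ and the following sets. For each $i$, each $j\notin\{j_i,j_{i+1}\}$ and each $\beta\in[d]$, take the switches of stage $i$ whose lines have $j$th coordinate $\beta$, together with the switches of stage $i+1$ whose lines have $j$th coordinate different from $\beta$. These sets are independent. Two switches on different sides at which a common color occurs lie in consecutive stages $i$ and $i+1$. If they are nonadjacent, then their lines are disjoint, and so differ in some coordinate $j\notin\{j_i,j_{i+1}\}$.
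\end{proof}

\subsection{Construction of the Graph}\label{s-graph}

The {\it type} $\tau(e)$ of a link $e$ consists of its color and of the pairs $(\text{color of }f,\rho)$ for all constraints $(e,f,\rho)$. There are $O(d^2)$ colors, so there are $O(d^6q)=O(d^7)$ types. Let $A$ be the set of all pairs $(\tau,\alpha)$, where $\tau$ is the type of a link and $\alpha\in D$. Then $|A|=O(d^8)$. Two elements $(\tau,\alpha)$ and $(\tau',\alpha')$ with $\tau\neq\tau'$ {\it conflict} if $\tau$ contains a pair $(\text{color of }\tau',\rho)$ with $(\alpha,\alpha')\notin\rho$, or if this holds with their roles exchanged.

Let $\mathcal K$ be the family of the following subsets of $V_\Gamma\cup A$:
\begin{enumerate}
\item the members of $\mathcal C$;
\item for each type $\tau$ and each side of $\Gamma$, the set consisting of $\{\tau\}\times D$ and of the switches on that side that are incident with a link of type $\tau$;
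\item the pairs of elements of $A$ that have different types and do not conflict;
\item the singletons $\{a\}$ with $a\in A$.
\end{enumerate}
There are $O(d^{16})$ such sets, and their total size is $O(d^{32})$. They cover $V_\Gamma\cup A$, and none contains both ends of a link.

Build a graph $F$ as follows. Start with the independent set $V_\Gamma\cup A$. For each $K\in\mathcal K$ add a vertex $h_K$ adjacent to all of $K$, and make the vertices $h_K$ pairwise adjacent. Add a vertex $h_*$ adjacent to all of $\Sigma_0$ and to $h_{\{a\}}$ for every $a\in A$. Call $h_*$ and the vertices $h_K$ {\it hubs}. Finally, attach to each hub $h$ a path $hh'h''$ with two new vertices. Forcing a neighborhood by such a path goes back to Motwani and Sudan~\cite{MS}. The graph $F$ is connected.

Let $G$ be obtained from $F^2$ by adding all links as edges, and let $k=|E_F|+2|E_\Gamma|=O(d^{32})$.

\begin{proof}[Proof of Proposition~\ref{p-red}]
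First let $\phi$ be a satisfying assignment to the links. Put $a_e=(\tau(e),\phi(e))$, and obtain $H$ from $F$ by joining $a_e$ to both ends of $e$, for every link $e$. Then $|E_H|\leq k$ and $E_G\subseteq E_{H^2}$. We check that the ends of every path of length at most 2 that uses a new edge are adjacent in $G$.
\begin{itemize}
\item The ends of a new edge lie in a set of the second kind.
\item A path with one new and one old edge joins a hub to a vertex of $V_\Gamma\cup A$. In $F$, each $h_K$ is within distance 2 of all these vertices. If the hub is $h_*$, then the other end is in $A$, and $h_*$ is within distance 2 of all of $A$.
\item If two switches have a common neighbor in $A$, then a common color occurs at them. By Lemma~\ref{l-color}~ii), they are joined by a link or lie in a set of the first kind.
\item Let $e\neq f$ be links with a common end. Their types differ. By Lemma~\ref{l-color}~i), $f$ is the only link of its color that shares an end with $e$. So if $\tau(e)$ contains $(\text{color of }f,\rho)$, then $(e,f,\rho)$ is a constraint, and $\phi$ satisfies it. The same holds with $e$ and $f$ exchanged. Hence $\{a_e,a_f\}$ is a set of the third kind.
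\end{itemize}
Thus $H^2=G$.

Now let $H$ be any square root of $G$, and let $h$ be a hub. We have $N_G[h'']=\{h,h',h''\}$ and $N_G[h']=N_F[h]\cup\{h''\}\subseteq N_G[h]$. The inclusion is proper, because $h$ is adjacent in $F$ to another hub $g$, and $g'\in N_G(h)\setminus N_G[h']$. Lemma~\ref{l-trim} with $S=\{h''\}$ gives $N_H(h')=\{h,h''\}$ and $N_H(h'')=\{h'\}$. Hence $N_H[h]=N_G[h']\setminus\{h''\}=N_F[h]$. So $H$ and $F$ have the same edges at every vertex outside $V_\Gamma\cup A$.

In particular, $h_*$ is adjacent in $H$ to all of $\Sigma_0$. It has no neighbor in $\Sigma_1$ in $G$, so $H$ has no edge between $\Sigma_0$ and $\Sigma_1$. The ends of a link $e$ therefore have a common neighbor $a_e$ in $H$, and $a_e$ is not a switch. It is not a hub either, so $a_e=(\tau,\alpha)\in A$. Edges of $G$ between $A$ and $V_\Gamma$ arise only from sets of the second kind. Thus both ends of $e$ are incident with links of type $\tau$, and Lemma~\ref{l-color}~i) gives $\tau=\tau(e)$. Put $\phi(e)=\alpha$.

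For a constraint $(e,f,\rho)$, the vertices $a_e$ and $a_f$ have different types and a common neighbor in $H$. So they are adjacent in $G$, which is possible only if they form a set of the third kind. Hence they do not conflict, and $(\phi(e),\phi(f))\in\rho$.
\end{proof}

\subsection{Consequences}\label{s-cons}

In Proposition~\ref{p-red}, $(G,k)$ is a yes-instance of \TSR\ exactly when the given instance is satisfiable. So under the assumption of Theorem~\ref{t-lower}, $(r,q)$-instances can be solved in time
\begin{equation}\label{e-csp}
2^{f(O(r+q^{32}))}(r+q)^{O(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
For~i), take one variable for each Boolean variable, holding its truth value, and one for each clause, holding the position of a true literal. Three constraints per clause express that the chosen literal is true. This is an $(O(L),O(1))$-instance, and~(\ref{e-csp}) applies.

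For~ii) we cut the computation into blocks, as Hopcroft, Paul and Valiant~\cite{HPV77} do. Consider a nondeterministic machine that runs in time $O(L)$ and idles after halting. Let $b=\lceil\delta\log L\rceil$ for a constant $\delta>0$ chosen below. Divide the time into $T=O(L/\log L)$ phases of $b$ steps, and divide each tape into blocks of $b$ cells. We enumerate, for all phases and tapes, the block in which the head starts the phase. Its index changes by at most 1 per phase, so there are $2^{O(T)}$ possibilities. Fix one of them. During a phase, each head stays in its {\it window}, which consists of its starting block and the two neighboring blocks.

Take one variable for each phase. Its values are the legal runs of $b$ steps on one window per tape, with the heads starting in the middle blocks. A run is specified by the initial state, the head positions, the window contents and the nondeterministic choices, so there are $2^{O(b)}$ values. The constraints express the following.
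\begin{itemize}
\item The first phase starts with the initial state and head positions, and the last phase ends in an accepting state.
\item Each later phase starts with the state and head positions with which its predecessor ends, taking the fixed shifts of the windows into account.
\item Each block of a window starts with the contents it had at the end of the last earlier phase whose window contained it. If there is no such phase, it starts with its initial contents.
\end{itemize}
These are $O(T)$ constraints on at most two variables each, and they use $2^{O(b)}$ different relations. The machine accepts if and only if one of the enumerated instances is satisfiable. Each is an $(O(T),q)$-instance with $q=2^{O(b)}$, where the constant in the exponent depends only on the machine. Choose $\delta$ so that $q^{32}=O(\sqrt L)$. By~(\ref{e-csp}), the total time is $2^{O(T)}\cdot 2^{f(O(T))}L^{O(1)}$, as required.
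\end{proof}

\section{Open Problems}\label{s-open}

Two questions remain. First, we have determined the optimal exponent only up to a factor $k^{o(1)}$. Can \TSR\ be solved in time $2^{o(k\log k)}n^{O(1)}$? The new simulations of nondeterministic time~\cite{BD,SS} do not seem to apply directly. A candidate is described by $O(k\log k)$ bits, but we do not know how to verify it in a comparable number of steps.

Second, does the problem have a kernel with $O(k)$ vertices? Our rules leave $O(k)$ twin classes unsettled. The sizes of these classes still matter, as they affect the cost of making a class non-pendant, and we do not know how to reduce their sum to $O(k)$ in polynomial time.

\end{document}
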